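\documentclass[11pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\calclayout

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}{Conjecture}[section]
\newtheorem{Question}{Question}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Cl}{\mathbf{C}_{\ell}}
\newcommand{\Ql}{\mathbf{Q}_{\ell}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
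\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Large weights and the Tate conjecture]{Galois representations of large weight and the Tate conjecture for fibre powers of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be the $\ell$-adic local system of a non-isotrivial elliptic surface over a number field, and let $N$ be a cohomology sheaf of any smooth projective family over the same base. Assume that finitely many explicit fibres of the surface have no complex multiplication. For a density one set of primes $\ell$, we show that a subrepresentation of bounded dimension in the parabolic cohomology of $N\otimes\Sym^kV$ has all its Hodge--Tate weights within a bounded distance of $0$ or $k$. This proves the Tate conjecture for these cohomology groups for all large $k$, and reduces the Tate conjecture for all fibre powers of the elliptic family to finitely many of them. No automorphy is used.
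\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Tate conjecture predicts that every Galois invariant class in the $\ell$-adic cohomology of a variety comes from algebraic cycles. Where no cycles are expected, the conjecture becomes a weak form of irreducibility: one has to exclude small subrepresentations.

Duan and Wang \cite{DW} used this observation to prove the Tate conjecture, for a density one set of primes, for many of the elliptic surfaces of geometric genus $3$ constructed by van Geemen and Top \cite{GT}. With Weiss \cite{DWW} they passed from representations of dimension $3$ to dimension $5$. Both arguments rest on automorphy theorems, which require a totally real or CM ground field and Hodge numbers that are almost all at most $1$. Most varieties do not meet these requirements.

\begin{Question}\label{Q}
How can one exclude small subrepresentations of a geometric Galois representation when the ground field is arbitrary and the dimension and the Hodge numbers are large?
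\end{Question}

We give an answer for the cohomology of the high fibre powers of an elliptic surface, with coefficients in an arbitrary smooth projective family. It yields cases of the Tate conjecture in every sufficiently large codimension.

\subsection{Main results}

Let $K$ be a number field, $C$ a smooth projective geometrically connected curve over $K$, and $U=C\setminus D$ a dense open subset. Let $E\to U$ be an elliptic curve with nonconstant $j$-invariant, let $Y\to U$ be smooth and projective, and let $m\geq0$. Denote by $V$ and $N$ the $\Ql$-local systems on $U$ with stalks $H^1(E_x,\Ql)$ and $H^m(Y_x,\Ql)$. Put
\[
L_k=N\otimes\Sym^kV,\qquad H_k=\operatorname{im}\bigl(H^1_c(U_{\Kb},L_k)\to H^1(U_{\Kb},L_k)\bigr).
\]
The $G_K$-representation $H_k$ is pure of weight $m+k+1$. It occurs in the cohomology of $Y\times_UE^k$, where $E^k$ is the $k$-th fibre power over $U$, and its Hodge--Tate weights lie in $[0,m+k+1]$. If $Y=U$ and $m=0$, then $H_1$ contains the transcendental part of $H^2$ of the elliptic surface.

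\begin{Def}
A point $x\in C(\Kb)$ is \emph{critical} if $j(x)\neq\infty$ and either $x\in D$ or the Kodaira--Spencer map of $E$ vanishes at $x$. The elliptic curve over $\Kb$ with invariant $j(x)$ is then called a \emph{critical curve}.
\end{Def}

There are finitely many critical curves, and they can be read off from a Weierstrass equation. For an embedding $\iota:\Kb\hookrightarrow\overline{\Q}_\ell$, consider the following condition.
\begin{enumerate}
\item[$(\ast)$] For each critical curve $A$, the image of the decomposition group at $\iota$ in $\GL(H^1(A,\Ql))$ has no abelian open subgroup.
\end{enumerate}
It does not depend on the models of the curves $A$ over number fields. If no critical curve has complex multiplication, then it holds for a density one set of primes $\ell$ (Lemma~\ref{Lem-density}).

\begin{Thm}\label{Thm-main}
Assume $(\ast)$. For every $d\geq1$ there is an integer $b$ with the following property. If $k\geq0$ and $W\subseteq H_k\otimes\overline{\Q}_\ell$ is a $G_K$-subrepresentation of dimension at most $d$, then each Hodge--Tate weight $i$ of $W$ at $\iota$ satisfies
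\[
i\leq b\qquad\text{or}\qquad i\geq k-b .
\]
\end{Thm}

Weights near the two ends do occur. If $U$ is a modular curve and $N=\Ql$, then $H_k\otimes\overline{\Q}_\ell$ is made up of two-dimensional representations with weights $0$ and $k+1$.

We use the Tate conjecture in the following form \cite{Tate, Jannsen}.

\begin{Conj}[Tate]\label{Conj}
Let $X$ be a smooth variety over $K$. For every finite extension $K'/K$ and every $r$, the space $H^{2r}(X_{\Kb},\Ql(r))^{G_{K'}}$ of Tate classes is spanned by classes of algebraic cycles.
\end{Conj}

In characteristic $0$ it is known for divisors on abelian varieties \cite{Faltings}, and for divisors on varieties with $h^{2,0}=1$ under a mild assumption on moduli \cite{Moonen}. Cycles on fibre powers have been studied for elliptic modular surfaces \cite{Gordon}. In that case $H_k$ has only the two extreme Hodge types, so it cannot contain a Tate class. Once the Kodaira--Spencer map has a zero, all the intermediate Hodge types appear (see \cite{Zucker, CZ}), and the Hodge numbers no longer rule out Tate classes.

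\begin{Cor}\label{Cor-Tate}
Suppose that $(\ast)$ holds for some $\iota$. Then there is a $k_0$ such that
\[
H_k(r)^{G_{K'}}=0
\]
for all $k\geq k_0$, all $r\in\Z$ and all finite extensions $K'/K$. In particular, the Tate conjecture holds for $H_k$ when $k\geq k_0$. If no critical curve has complex multiplication, this applies to a density one set of primes $\ell$.
\end{Cor}

\begin{Cor}\label{Cor-powers}
Suppose that $(\ast)$ holds for some $\iota$. There is a $k_0$ such that the Tate classes on all the varieties $E^k$ are spanned by the images, under algebraic correspondences over $U$, of Tate classes on $E^0,\dots,E^{k_0}$. Hence Conjecture~\ref{Conj} for these finitely many varieties implies it for every $E^k$, in every codimension.
\end{Cor}

The hypothesis is easy to check in examples. Let $\cS_a$, for $a\neq\pm1$, be the surface of van Geemen and Top studied in \cite{DW}. We recall it in Section~\ref{sec-vGT}.

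\begin{Thm}\label{Thm-vGT}
Let $a\neq\pm1$ be an algebraic number such that the elliptic curve
\[
A_a:\ y^2=x(x^2+2ax+1)
\]
has no complex multiplication. Let $\ell$ be a prime lying below a place at which $A_a$ is potentially ordinary or potentially multiplicative. Then the conclusions of Theorem~\ref{Thm-main} (at that place) and of Corollaries~\ref{Cor-Tate} and~\ref{Cor-powers} hold for the smooth part of the fibration $\cS_a\to\mathbb{P}^1$. The same is true after any finite base change that is branched only under the singular fibres.
\end{Thm}

\begin{Rmk}
For $\cS_a$ and $N=\Ql$, the representation $H_k$ has dimension $12k-2$ and Hodge numbers $(4k-1,4,\dots,4,4k-1)$. This is far outside the range of the known automorphy theorems. Hilbert irreducibility controls the Galois images of the members of a family outside an unspecified thin set. The results above apply to a given surface, whether or not it moves in a family.
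\end{Rmk}

\subsection{The approach to Theorem~\ref{Thm-main}}

Away from the extreme weights, the Hodge--Tate decomposition of $H_k$ is concentrated at the critical points. Suppose that the theorem fails. Then for infinitely many $k$ there is a linear form on $H_k\otimes\Cl$, supported at the critical points, which is killed by a polynomial of bounded degree in a Frobenius element.

We pull these forms back to the cover $C_n\to C$ that trivializes $V$ modulo $\ell^{n+2}$. Each becomes a sum of local terms, one for each point above a critical point. Viewing the dual of $\Sym^k$ as a space of polynomials, we show that each local term has the shape
\[
(X-\xi)^i(X-\eta)^{k-i}\varphi(X).
\]
Here $\xi,\eta\in\mathbb{P}^1(\Cl)$ are the two Hodge--Tate lines of the fibre, and $\varphi$ is analytic in $X$ \emph{and in the exponents}. We may therefore pass to non-integral exponents. Terms with different branch points then become independent, so the one relation on $C$ breaks into many relations on $C_n$.

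By $(\ast)$, the number of these relations is proportional to the degree of $C_n\to C$. Returning to one fixed $k$, we find a Frobenius eigenvalue that occupies a positive proportion of the cohomology of $C_n$ for all $n$. This contradicts the Weil conjectures.

\subsection{Remark on the method}

The local computation in Lemma~\ref{Lem-local} is Sen's decompletion argument, in the geometric form due to Faltings \cite{FaltingsSimpson}. Its use with infinite-dimensional analytic coefficients is due to Pan \cite{Pan} and Rodr\'iguez Camargo \cite{RC}. For completed enveloping algebras see \cite{AW}. Lemma~\ref{Lem-Brumer} is a variant of Brumer's bound for ranks over function fields \cite{Brumer}. The new step is the separation of branch points in Proposition~\ref{Prop-separation}.

The method has three limitations. The constants $b$ and $k_0$ are ineffective and depend on $\ell$, so we prove nothing about a prescribed $k$. We treat subrepresentations, and by duality quotients, but not arbitrary subquotients. Finally, we do not know whether $(\ast)$ can be removed.

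\subsection{Outline of the paper}
Section~\ref{sec-background} recalls the $\ell$-adic Hodge theory that we need. Section~\ref{sec-proof} proves Theorem~\ref{Thm-main}. Section~\ref{sec-Tate} discusses the condition $(\ast)$ and proves the remaining statements.

\subsection{Notations and conventions}
We write $\Cl$ for the completion of $\overline{\Q}_\ell$, with $|\ell|=\ell^{-1}$. Frobenius elements are geometric. If $H$ is Hodge--Tate at $\iota$, the \emph{weight $i$ summand} of $H\otimes\Cl$ is the one isomorphic to a sum of copies of $\Cl(-i)$.

Let $W\subseteq H\otimes\overline{\Q}_\ell$ be a subrepresentation. Then $W\otimes_{\overline{\Q}_\ell}\Cl$ is stable under the semilinear action of an open subgroup of the decomposition group. It is therefore a graded subspace of $H\otimes\Cl$, and its degrees are the Hodge--Tate weights of $W$ at $\iota$. Apart from the definition of this grading, Galois elements always act $\Cl$-\emph{linearly} on $H\otimes\Cl$.

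\section{Background on \texorpdfstring{$\ell$}{l}-adic Hodge theory}\label{sec-background}

\subsection{Parabolic cohomology}\label{sec-reduction}

Let $\jmath:U\to C$ be the inclusion and let $\Pi=\pi_1(U_{\Kb})$. The curve $U$ is affine, because $j$ has a pole. We have
\[
H_k=H^1(C_{\Kb},\jmath_*L_k)=\ker\Bigl(H^1(\Pi,L_k)\to\bigoplus_{x\in D}H^1(I_x,L_k)\Bigr),
\]
where $I_x$ is an inertia group at $x$. Hard Lefschetz and Poincar\'e duality give a perfect pairing
\begin{equation}\label{eq-duality}
H_k\times H_k\longrightarrow\Ql(-m-k-1).
\end{equation}

To prove Theorem~\ref{Thm-main} and Corollary~\ref{Cor-Tate}, we may enlarge $K$, replace $U$ by a geometrically connected finite \'etale cover, and remove critical points from $U$. The old $H_k$ embeds in the new one, and the critical curves do not change. So until the end of Section~\ref{sec-proof} we assume the following.
\begin{itemize}
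\item The group $\Pi$ acts trivially modulo $\ell^2$ on lattices in $V$ and $N$. Hence all local monodromies are unipotent.
\item The points of $D$ are rational, and $D$ contains the set $\Sigma$ of critical points.
\end{itemize}
Then $E$ has good reduction at the points of $\Sigma$ and multiplicative reduction at the other points of $D$. We write $\rho:\pi_1(U)\to\GL_2(\Z_\ell)$ for the monodromy of $V$. Since $j$ is nonconstant, $G=\rho(\Pi)$ is open in $\SL_2(\Z_\ell)$.

\subsection{The Hodge--Tate decomposition}

Using $\iota$, we regard $(C,D)$ as a log adic space. Let $\nu$ be the projection from its pro-Kummer \'etale site over $\Cl$ to its analytic site, and let $\widehat{\cO}$ be the completed structure sheaf.

For $x\in D$, let $\mathbb{D}$ be a small closed disc with centre $x$ and ring of functions $A=\Cl\langle z\rangle$. Let $\widetilde{\mathbb{D}}$ be its universal profinite cover unramified outside $x$. Write $\pi$ for the Galois group of this cover and put $R=\widehat{\cO}(\widetilde{\mathbb{D}})$. The roots of $z$ define a character $\kappa:\pi\to\widehat{\Z}$, with $\ell$-component $\kappa_\ell$. By almost purity,
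\begin{equation}\label{eq-purity}
R^{\ker\kappa}=\widehat{\bigoplus}_{t\in\Q\cap[0,1)}Az^t,\qquad H^r(\ker\kappa,R)=0\quad(r>0).
\end{equation}

We use the following results of Diao, Lan, Liu and Zhu. See \cite[\S6]{DLLZ1} and \cite[\S\S2.3, 2.4, 3.2]{DLLZ2}, which extend \cite{LZ}.

\begin{Thm}\label{Thm-DLLZ}
Let $L$ be a de Rham local system on $U$ with unipotent local monodromy. There is a graded vector bundle $\cH(L)=\bigoplus_a\cH^a(L)$ on $C_{\Cl}$, with a Higgs field $\theta:\cH^a(L)\to\cH^{a-1}(L)\otimes\Omega^1(\log D)$. It is the graded object attached to the filtered logarithmic connection $D_{\mathrm{dR},\log}(L)$. Its formation is compatible with tensor products, and it has the following properties.
\begin{enumerate}
\item[(a)] $H^1(U_{\Kb},L)\otimes\Cl$ is the first hypercohomology group of $R\nu_*(L\otimes\widehat{\cO})$.
\item[(b)] $R\nu_*(L\otimes\widehat{\cO})$ is the direct sum over $i$ of the complexes
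\[
\bigl[\cH^i(L)\xrightarrow{\ \theta\ }\cH^{i-1}(L)\otimes\Omega^1(\log D)\bigr].
\]
The $i$-th complex gives the weight $i$ summand in \textup{(a)}.
\item[(c)] Write $\theta=\vartheta\,dz/z$ on $\mathbb{D}$. There is an isomorphism $\cH(L)(\mathbb{D})\otimes_AR\cong L\otimes R$, compatible with tensor products, under which $\sigma\in\pi$ acts on $\cH(L)(\mathbb{D})$ by $\exp(\kappa_\ell(\sigma)\vartheta)$. For $h\in\cH(L)(\mathbb{D})$, the cocycle
\[
\sigma\longmapsto\frac{\exp(\kappa_\ell(\sigma)\vartheta)-1}{\vartheta}\,h
\]
represents the section $h\,dz/z$ of $R^1\nu_*(L\otimes\widehat{\cO})=\coker\theta$.
\end{enumerate}
\end{Thm}

We have suppressed Tate twists and universal signs. For (c), recall that the period sheaf $\cO\mathbb{C}_{\log}$ is a polynomial ring in one variable over $\widehat{\cO}$ on the Kummer tower. The isomorphism is obtained by setting this variable equal to zero, and the cocycle is the boundary map of the Poincar\'e lemma. Statement (c) stays valid when we restrict to a smaller disc with centre $x$.

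The bundle $\cH(N)$ has degrees in $[0,m]$. The bundles $\cH^0(V)$ and $\cH^1(V)$ have rank one, and the Higgs field $\theta_V$ is the logarithmic Kodaira--Spencer map. It vanishes exactly on $\Sigma$.

For each $x\in\Sigma$ we fix generators $e_0,e_1$ of $\cH^0(V),\cH^1(V)$ near $x$. By (c) they are elements of $V\otimes R$. Their values at a point of $\widetilde{\mathbb{D}}$ above $x$ span the two Hodge--Tate lines of $H^1(E_x,\Ql)\otimes\Cl$. Indeed, $V$ extends over $x$ and $\vartheta_V(x)=0$, so this evaluation does not involve the polynomial variable and is Galois equivariant (compare \cite[Theorem~2.1(iii)]{LZ}).

\begin{Lem}\label{Lem-support}
Let $m+1\leq i\leq k$. For $x\in\Sigma$, let $Q_x$ be the stalk at $x$ of the cokernel of $\theta:\cH^i(L_k)\to\cH^{i-1}(L_k)\otimes\Omega^1(\log D)$.
\begin{enumerate}
\item There is an integer $s$, independent of $k$ and $i$, such that $z^sQ_x=0$.
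\item The weight $i$ summand of $H^1(U_{\Kb},L_k)\otimes\Cl$ is $\bigoplus_{x\in\Sigma}Q_x$.
\item The weight $i$ summand of $H_k\otimes\Cl$ is $\bigoplus_{x\in\Sigma}Q'_x$, where $Q'_x\subseteq Q_x$ depends only on the restriction of $L_k$ to a small disc around $x$.
\end{enumerate}
In particular, the dimensions of these summands are bounded independently of $k$ and $i$.
\end{Lem}

\begin{proof}
We have $\cH^i(L_k)=\bigoplus_{a=0}^m\cH^a(N)\otimes\cH^{i-a}(\Sym^kV)$, and $1\leq i-a\leq k$ for every $a$. With respect to the index $a$, the map $\theta$ is triangular with diagonal entries $(i-a)\theta_V$. So it is injective, and its cokernel is a successive extension of $m+1$ sheaves killed by a local equation for $\theta_V$. This proves (1) and (2).

Let $x\in D$. Evaluation at a point of $\widetilde{\mathbb{D}}$ above $x$ is an $I_x$-equivariant map $R\to\Cl$. Hence restriction to $H^1(I_x,L_k)\otimes\Cl$ factors through the stalk at $x$ of $R^1\nu_*(L_k\otimes\widehat{\cO})$. The weight $i$ part of this stalk is $Q_x$ if $x\in\Sigma$, and is zero otherwise. So (3) holds with $Q'_x$ the kernel of $Q_x\to H^1(I_x,L_k)\otimes\Cl$.
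\end{proof}

\subsection{Completed enveloping algebras}

For $n\geq0$, let $\cU_n$ be the $\Ql$-Banach algebra whose unit ball is the $\ell$-adic completion of the enveloping algebra of the $\Z_\ell$-Lie algebra $\ell^n\mathfrak{gl}_2(\Z_\ell)$. It acts on every $\Sym^k\Ql^2$.

Let $B$ be a uniform commutative $\Ql$-Banach algebra, with subring of power-bounded elements $B^\circ$. By the Baker--Campbell--Hausdorff formula, $g\mapsto\exp(\log g)$ defines a homomorphism
\begin{equation}\label{eq-exp}
1+\ell^{n+2}M_2(B^\circ)\longrightarrow(B\hot\cU_n)^\times .
\end{equation}
Here the logarithm is taken in matrices and the exponential in $B\hot\cU_n$. This homomorphism is functorial in $B$ and compatible with the actions on $\Sym^k$.

\section{Subrepresentations of bounded dimension}\label{sec-proof}

\subsection{Frobenius eigenvalues in the congruence tower}

Put
\[
G_n=G\cap\bigl(1+\ell^{n+2}M_2(\Z_\ell)\bigr),\qquad\Pi_n=\Pi\cap\rho^{-1}(G_n),\qquad d_n=[G:G_n].
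\]
Let $C_n\to C_{\Kb}$ be the corresponding Galois cover, of degree $d_n$. It is \'etale over $U\cup\Sigma$. Let $H_{k,n}\subseteq H^1(\Pi_n,L_k)$ be its parabolic cohomology. The cover is defined over a number field, so Lemma~\ref{Lem-support} applies to it.

Choose a prime $\mathfrak{q}\nmid\ell$ of $K$ at which $(C,D)$, $E$ and $Y$ have good reduction, and modulo which $j$ is nonconstant. Let $q_0$ be its norm. Let $F_0\in\pi_1(U)$ lie above a Frobenius element at $\mathfrak{q}$, so that $\det\rho(F_0)=q_0$. As $G$ is open in $\SL_2(\Z_\ell)$, we have $q_0^{-f}\rho(F_0^{2f})\in G$ for some $f\geq1$. Put $q=q_0^{2f}$. Multiplying $F_0^{2f}$ by an element of $\Pi$, we obtain $\Fr\in\pi_1(U)$ such that
\begin{equation}\label{eq-scalar}
\rho(\Fr)=q^{1/2}\quad\text{is a scalar.}
\end{equation}
The element $\Fr$ normalizes $\Pi_n$ and acts on $H_{k,n}$. This action commutes with the corestriction $H_{k,n}\to H_k$. On $H_k$ it is the action of the image of $\Fr$ in $G_K$.

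\begin{Lem}\label{Lem-Brumer}
Fix $k\geq\rk N$ and a nonzero polynomial $P\in\Cl[T]$. Then the cokernel of $P(\Fr)$ on $H_{k,n}\otimes\Cl$ has dimension $o(d_n)$ as $n\to\infty$.
\end{Lem}

\begin{proof}
We work on the reduction of $U$ over $\F_q$. By \eqref{eq-scalar}, the twist $\rho_0(\sigma)=q^{-\deg(\sigma)/2}\rho(\sigma)$ takes values in $G$. It defines a lisse sheaf $J_n=\Ql[G/G_n]$. All our sheaves have pro-$\ell$ geometric monodromy, so they are tame. By Shapiro's lemma and base change for tame sheaves,
\[
H_{k,n}\cong H^1\bigl(C_{\overline{\F}_q},\jmath_*(L_k\otimes J_n)\bigr),
\]
with $\Fr$ acting as the Frobenius of $\F_q$. The groups $H^0$ and $H^2$ vanish, because the $\Pi_n$-module $\Sym^kV$ is irreducible of dimension greater than $\rk N$.

The dimension $h$ of $H_{k,n}$ is $O(d_n)$. By \cite[3.2.3]{Deligne}, the eigenvalues of $\Fr$ become $q^{(m+k+1)/2}\omega_1,\dots,q^{(m+k+1)/2}\omega_h$ under a complex embedding, with $|\omega_t|=1$.

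Fix $r\geq1$ and apply the trace formula over $\F_{q^r}$. A point $y\in U(\F_{q^r})$ contributes zero unless $\rho_0(\Frob_y)\in G_n$. If $n$ is large in terms of $r$, this condition forces $\rho_0(\Frob_y)=1$, and then $E_y$ is supersingular. Only finitely many points of $C(\overline{\F}_q)$ are supersingular or lie in $D$. By \cite[1.8.1]{Deligne}, each of them contributes $O(d_nq^{r(m+k)/2})$. Hence
\[
\Bigl|\sum_t\omega_t^r\Bigr|\leq c\,d_nq^{-r/2}\qquad\text{for }n\geq n(r),
\]
with $c$ independent of $r$ and $n$.

Suppose that $\omega$ occurs $e$ times among the $\omega_t$. For any $M\geq1$ and all large $n$,
\[
eM^2\leq\sum_t\Bigl|\sum_{r=0}^{M-1}(\omega_t/\omega)^r\Bigr|^2\leq Mh+2M\sum_{r=1}^{M-1}c\,d_nq^{-r/2}\leq c'Md_n,
\]
with $c'$ independent of $M$ and $n$. So each eigenvalue has multiplicity $o(d_n)$, and the lemma follows.
\end{proof}

\subsection{Cohomology classes independent of the weight}

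Fix $n$ and write $\cU=\cU_n$. Through \eqref{eq-exp}, the group $\Pi_n$ acts on $\cU$ by left multiplication. Let
\[
\mathcal{P}_n\subseteq H^1(\Pi_n,N\otimes\cU)
\]
be the space of continuous classes that vanish on all inertia groups. For $w\in\Sym^k\Ql^2$, the equivariant map $u\mapsto uw$ sends $\zeta\in\mathcal{P}_n$ to a class $\zeta w\in H_{k,n}$. We extend this notation linearly to $w\in\Sym^k\Cl^2$.

Let $\Fr$ act on $N\otimes\cU$ through $N$ alone. By \eqref{eq-scalar} this is compatible with conjugation on $\Pi_n$. It induces an action on $\mathcal{P}_n$, and
\begin{equation}\label{eq-Fr}
\Fr(\zeta w)=q^{k/2}(\Fr\zeta)w .
\end{equation}

\begin{Lem}\label{Lem-span}
If $k\geq\rk N$, then the classes $\zeta w$ span $H_{k,n}$.
\end{Lem}

\begin{proof}
Take the standard presentation of $\Pi_n$, with generators $a_t,b_t,\gamma_y$ and relation $\prod[a_t,b_t]\prod\gamma_y=1$. Let $M$ be $N\otimes\cU$ or $L_k$. A parabolic cocycle with values in $M$ is given by its values at the $a_t$ and $b_t$, together with values $(\gamma_y-1)m_y$ at the $\gamma_y$, subject to one equation. So the parabolic cocycles are parametrized by the kernel of a map $\partial_M:M^g\to M$, whose entries are elements of $\Z[\Pi_n]$ independent of $M$. By Poincar\'e duality, $\coker\partial_M$ is the module of coinvariants $M_{\Pi_n}$.

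Now let $M=N\otimes\cU$. This is a free right $\cU$-module, and $M\otimes_{\cU}\Sym^k\Ql^2=L_k$. Therefore the cokernel of
\[
(\ker\partial_M)\otimes_{\cU}\Sym^k\Ql^2\longrightarrow\ker\partial_{L_k}
\]
is $\operatorname{Tor}_1^{\cU}(M_{\Pi_n},\Sym^k\Ql^2)$. We show that this group vanishes.

We have $M_{\Pi_n}=(N'\otimes\cU)_{G_n}$, where $N'$ is the space of coinvariants of $N$ under $\Pi\cap\ker\rho$. The action of $G_n$ makes $N'$ an $\mathfrak{sl}_2$-module. For $\gamma\in G_n$, the operator $\log\gamma$ on $N'\otimes\cU$ is divisible by $\gamma-1$. So the image of the diagonal action of $\mathfrak{sl}_2$ dies in $M_{\Pi_n}$. It follows that the Casimir element of $\mathfrak{sl}_2$, which is central in $\cU$, acts on $M_{\Pi_n}$ through its action on $N'$.

Normalize the Casimir element to act by $r(r+2)$ on $\Sym^r$. On $M_{\Pi_n}$ it is then killed by $\prod_{0\leq r<\rk N}(T-r(r+2))$. On $\Sym^k\Ql^2$ it acts by $k(k+2)$, which is not a root of this polynomial. Hence the Tor group is zero.
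\end{proof}

We next describe the local components of the classes $\zeta w$. Let $m+1\leq i\leq k$ and put $i'=k-i$. Let $\epsilon_r$ be the linear form that takes the value $\binom{k}{r}^{-1}$ on $e_1^re_0^{k-r}$ and kills the other monomials. By Lemma~\ref{Lem-support}, a linear form $\lambda_x$ on $Q_x$ can be written as
\begin{equation}\label{eq-c}
\lambda_x=\sum_{a=0}^mc_{x,a}\otimes\epsilon_{i-1-a},\qquad c_{x,a}\in\bigl(\cH^a(N)_x/z^s\bigr)^\vee .
\end{equation}
The spaces containing the $c_{x,a}$ are finite-dimensional and independent of $k$ and $i$. We extend $c_{x,a}$ by zero to the other graded pieces of $\cH(N)_x/z^s$.

Let $y\in C_n$ lie above $x\in\Sigma$. The cover is \'etale at $y$, so $Q_y=Q_x$ and $Q'_y=Q'_x$. Thus $\lambda_x$ defines a linear form $\lambda_y$ on $H_{k,n}\otimes\Cl$, by projection to $Q_y$.

Choose a path from a small disc around $y$ to the base point of $C_n$. It gives a map $\pi\to\Pi_n$ and makes $e_0,e_1$ vectors in $R^2$. Let $\bar e_0,\bar e_1\in\Cl^2$ be their values at a point of $\widetilde{\mathbb{D}}$ above $y$. Let $\beta_y,\alpha_y$ be the basis of linear forms dual to $\bar e_0,\bar e_1$.

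We make these choices so that, as $y$ runs over the points above $x$, the kernels of $\alpha_y$ and $\beta_y$ run over the pairs
\begin{equation}\label{eq-lines}
(g\Lambda_x,\ g\Lambda'_x),\qquad g\text{ in a set of representatives for }G/G_n .
\end{equation}
Here $\Lambda_x,\Lambda'_x\subset\Cl^2$ are the Hodge--Tate lines of $E_x$, for a fixed identification of $H^1(E_x,\Ql)$ with $\Ql^2$.

Finally, we regard a homogeneous polynomial $f$ of degree $k$ on $\Cl^2$ as a linear form on $\Sym^k\Cl^2$ by the rule $\langle f,v^k\rangle=f(v)$.

\begin{Lem}\label{Lem-local}
For each $\zeta\in\mathcal{P}_n$ there is an element $h\in(\cH(N)_x/z^s)\hot\cU$ such that, for all $k$, $i$, $\lambda_x$ and $w$ as above,
\[
\lambda_y(\zeta w)=\sum_{a=0}^m\bigl\langle\alpha_y^{\,i-1-a}\beta_y^{\,i'+1+a},\ c_{x,a}(h)\,w\bigr\rangle .
\]
Here $c_{x,a}(h)\in\Cl\hot\cU$.
\end{Lem}

\begin{proof}
Let $e\in\GL_2(R)$ be the matrix with columns $e_0,e_1$, and let $\bar e\in\GL_2(\Cl)$ be the matrix with columns $\bar e_0,\bar e_1$. Write $\vartheta_V$ as a matrix in the basis $e_0,e_1$. Put $g=e\bar e^{-1}$ and $\vartheta'=\bar e\vartheta_V\bar e^{-1}\in M_2(A)$. Theorem~\ref{Thm-DLLZ}(c) says that
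\begin{equation}\label{eq-gauge}
\rho(\sigma)\,\sigma(g)=g\exp(\kappa_\ell(\sigma)\vartheta')\qquad(\sigma\in\pi).
\end{equation}

The matrix $\vartheta'$ vanishes at the centre of the disc. The fibre of $\widetilde{\mathbb{D}}$ over the centre is one $\pi$-orbit, and $g=1$ at one of its points. By \eqref{eq-gauge}, the values of $g$ on this fibre lie in $G_n$. So the rational subset $\{|g-1|\leq|\ell|^{n+2}\}$ of $\widetilde{\mathbb{D}}$ contains the fibre. By compactness of the constructible topology, it contains the preimage of a smaller disc. After shrinking $\mathbb{D}$ we may thus assume that
\[
g\in1+\ell^{n+2}M_2(R^\circ),\qquad\vartheta'\in\ell^{n+2}M_2(A^\circ).
\]
By \eqref{eq-exp}, the identity \eqref{eq-gauge} now holds in $R\hot\cU$.

Put $M=\cH(N)(\mathbb{D})\hot\cU$. The map $h'\otimes u\mapsto h'\otimes gu$ induces an isomorphism
\[
M\hot_AR\cong N\otimes R\hot\cU .
\]
Under it, $\sigma$ acts on $M$ by $\exp(\kappa_\ell(\sigma)\Theta)$, where $\Theta=\vartheta_N\otimes1+1\otimes\vartheta'$. The operator $\vartheta_N$ lowers the grading. So after rescaling a graded basis of $\cH(N)(\mathbb{D})$ we have $\|\Theta\|\leq\ell^{-2}$.

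The $A$-module $M$ has an orthonormal basis. Hence \eqref{eq-purity} gives
\[
H^1(\pi,M\hot_AR)=H^1\Bigl(\widehat{\Z},\ \widehat{\bigoplus}_tMz^t\Bigr).
\]
For $t\neq0$, the generator $\gamma$ of $\widehat{\Z}$ acts on $Mz^t$ by $\omega\exp\Theta$, where $\omega\neq1$ is a root of unity. Since $|\omega-1|\geq\ell^{-1}>\|\exp\Theta-1\|$, the operator $\gamma-1$ has an inverse of norm at most $\ell$ there. So only the term $t=0$ contributes. Moreover, $(\exp\Theta-1)/\Theta$ is invertible on $M$. Therefore the image of $\zeta$ is represented by a cocycle
\[
\sigma\longmapsto\frac{\exp(\kappa_\ell(\sigma)\Theta)-1}{\Theta}\,h,\qquad h\in M .
\]

Now apply $u\mapsto uw$. By Theorem~\ref{Thm-DLLZ}(c), the image of $\zeta w$ in $\coker\theta$ is represented by $g(hw)$. The matrix $g$ sends $\bar e_1^{\,r}\bar e_0^{\,k-r}$ to $e_1^re_0^{k-r}$, so $\epsilon_r\circ g=\langle\alpha_y^r\beta_y^{k-r},\,\cdot\,\rangle$. Together with \eqref{eq-c}, this gives the formula.
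\end{proof}

\subsection{Proof of Theorem~\ref{Thm-main}}

Suppose that the theorem fails for some $d$. Then there is a sequence of triples $(k,W,i)$, where $\dim W\leq d$ and $i$ is a Hodge--Tate weight of $W$, along which both $i$ and $k-i$ tend to infinity.

For each triple, take a nonzero vector of weight $i$ in $W\otimes\Cl$. It is killed by the characteristic polynomial of $\Fr$ on $W$. Pair with this vector using \eqref{eq-duality}, and rename $m+k+1-i$ as $i$. We obtain a nonzero linear form $\lambda$ on $H_k\otimes\Cl$, factoring through the weight $i$ summand, and a nonzero polynomial $P$ of degree at most $d$, such that
\begin{equation}\label{eq-relation}
\lambda\circ P(\Fr)=0 .
\end{equation}
Both $i$ and $i'=k-i$ still tend to infinity. We may assume that $m+1\leq i\leq k$ and $k\geq\rk N$ throughout the sequence.

By Lemma~\ref{Lem-support}, we have $\lambda=\sum_x\lambda_x$, where $\lambda_x$ is a linear form on $Q'_x$. Passing to a subsequence, we may assume that the nonempty set $\Sigma'=\{x:\lambda_x\neq0\}$ is constant. For $x\in\Sigma'$, extend $\lambda_x$ to $Q_x$ and define $c_{x,a}$ by \eqref{eq-c}. To each term of the sequence we attach the parameter
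\[
\delta=\bigl(i,\ i',\ (c_{x,a}),\ \text{the coefficients of }P(q^{k/2}T)\bigr).
\]
After scaling $\lambda$ and $P$, all these parameters lie in one closed unit polydisc $\mathbb{B}$ over $\Cl$. We also write $i$ and $i'$ for the first two coordinates on $\mathbb{B}$.

The ring $\cO(\mathbb{B})$ is noetherian. So among the infinite subsets of our set of parameters there is one, say $\Delta$, whose Zariski closure $Z$ is minimal. Every infinite subset of $\Delta$ is then dense in $Z$. Thus $Z$ is irreducible, and
\begin{equation}\label{eq-dichotomy}
\text{a function in $\cO(\mathbb{B})$ with infinitely many zeros in $\Delta$ vanishes on $Z$.}
\end{equation}
None of the functions $i$, $i'$, $i+i'$ is constant on $Z$. We fix one element $\delta_0\in\Delta$. Note that $\Delta$, $Z$ and $\delta_0$ have been chosen independently of $n$.

Now let $n\geq0$, and let $\Sigma'_n$ be the preimage of $\Sigma'$ in $C_n$. For each $\delta\in\Delta$, the forms $\lambda_y$ with $y\in\Sigma'_n$ are linearly independent on $H_{k,n}\otimes\Cl$, by Lemma~\ref{Lem-support}(3). Their sum is the composite of $\lambda$ with the corestriction. Put $\mu_y=\lambda_y\circ P(\Fr)$. Then \eqref{eq-relation} gives
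\begin{equation}\label{eq-sum}
\sum_{y\in\Sigma'_n}\mu_y=0 .
\end{equation}

The group $G$ is trivial modulo $\ell$, so the lines \eqref{eq-lines} lie in finitely many residue classes of $\mathbb{P}^1(\Cl)$. Choose a basis $v_1,v_2$ of $\cO_{\Cl}^2$ such that $v_1$ lies in none of these classes, and put $v(X)=Xv_1+v_2$. Then $\alpha_y(v(X))$ and $\beta_y(v(X))$ are nonzero multiples of $X-\xi_y$ and $X-\eta_y$, with $\xi_y,\eta_y\in\cO_{\Cl}$. Define the connected affinoid
\[
\mathbb{X}=\bigl\{|X|\leq1,\ |X-\xi_y|\geq\ell^{-n},\ |X-\eta_y|\geq\ell^{-n}\text{ for all }y\in\Sigma'_n\bigr\}.
\]
The open discs of radius $\ell^{-n}$ that have been removed are its \emph{holes}. The \emph{type} of $y$ is the unordered pair, with multiplicity, of the holes containing $\xi_y$ and $\eta_y$.

\begin{Lem}\label{Lem-analytic}
For $y\in\Sigma'_n$ and $\zeta\in\mathcal{P}_n$ there is a function $\varphi_{y,\zeta}\in\cO(\mathbb{B}\times\mathbb{X})$ such that, for all $\delta\in\Delta$ and $X\in\mathbb{X}$,
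\[
\mu_y\bigl(\zeta\,v(X)^k\bigr)=\alpha_y(v(X))^i\,\beta_y(v(X))^{i'}\,\varphi_{y,\zeta}(\delta,X).
\]
\end{Lem}

\begin{proof}
We drop the index $y$. The right action of $\mathfrak{x}\in\mathfrak{gl}_2$ on the dual of $\Sym^k$ is differentiation along the vector field $v\mapsto\mathfrak{x}v$. Regard a function $\psi(X)$ as homogeneous of degree zero. Then $\mathfrak{x}$ sends $\alpha^i\beta^{i'}\psi$ to $\alpha^i\beta^{i'}\nabla_{\mathfrak{x}}\psi$, where
\[
\nabla_{\mathfrak{x}}=i\,\frac{\alpha(\mathfrak{x}v)}{\alpha(v)}+i'\,\frac{\beta(\mathfrak{x}v)}{\beta(v)}+p_{\mathfrak{x}}(X)\frac{\partial}{\partial X},\qquad v=v(X),
\]
and $p_{\mathfrak{x}}$ is a polynomial. This formula defines an $\cO(\mathbb{B})$-linear right action of $\mathfrak{gl}_2$ on $\cO(\mathbb{B}\times\mathbb{X})$.

Let $\mathfrak{x}\in\ell^n\mathfrak{gl}_2(\Z_\ell)$. The two fractions are bounded by $1$ on $\mathbb{X}$, and $p_{\mathfrak{x}}\in\ell^n\cO_{\Cl}[X]$. The operator $\partial/\partial X$ has norm at most $\ell^n$ for the supremum norm. So $\|\nabla_{\mathfrak{x}}\|\leq1$, and the action extends continuously to $\Cl\hot\cU_n$.

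Apply this to $\psi=(\beta/\alpha)^{a+1}$. Lemma~\ref{Lem-local} then shows that $\lambda_y(\zeta\,v(X)^k)$ has the required form, because $c_{x,a}(h)$ depends linearly on $\delta$. By \eqref{eq-Fr}, $\mu_y(\zeta\,v(X)^k)$ is a linear combination of the functions $\lambda_y((\Fr^r\zeta)\,v(X)^k)$ with $r\leq d$, and the coefficients are coordinates of $\delta$.
\end{proof}

\begin{Prop}\label{Prop-separation}
Let $y\in\Sigma'_n$. For the parameter $\delta_0$, the forms $\mu_{y'}$, with $y'$ of the same type as $y$, are linearly dependent.
\end{Prop}

\begin{proof}
\emph{Step 1: linear dependence is an analytic condition.} Let $\Phi$ be the matrix over $\cO(\mathbb{B}\times\mathbb{X})$ with columns indexed by $y'\in\Sigma'_n$, rows indexed by $(\zeta,r)\in\mathcal{P}_n\times\Z_{\geq0}$, and entries
\[
\Bigl(\frac{\partial}{\partial X}+\frac{i}{X-\xi_{y'}}+\frac{i'}{X-\eta_{y'}}\Bigr)^r\varphi_{y',\zeta}.
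\]
For $\delta\in\Delta$, put $u_{y'}(X)=\alpha_{y'}(v(X))^i\beta_{y'}(v(X))^{i'}$. This polynomial has no zero on $\mathbb{X}$. Its product with the entry above is the $r$-th derivative of the polynomial $\mu_{y'}(\zeta\,v(X)^k)$.

By Lemma~\ref{Lem-span}, the classes $\zeta\,v(X)^k$ span $H_{k,n}\otimes\Cl$. A polynomial is determined by its derivatives at one point. So for $\delta\in\Delta$, any point $X\in\mathbb{X}$ and any constants $t_{y'}$, we have
\begin{equation}\label{eq-kernel}
\sum_{y'}t_{y'}\mu_{y'}=0\iff\bigl(t_{y'}u_{y'}(X)\bigr)_{y'}\in\ker\Phi(\delta,X).
\end{equation}

Call a subset $S\subseteq\Sigma'_n$ \emph{dependent at $\delta$} if the forms $\mu_{y'}$ with $y'\in S$ are linearly dependent. Fix $X_1\in\mathbb{X}$. By \eqref{eq-kernel}, dependence is expressed by the vanishing of minors of $\Phi(\delta,X_1)$. By \eqref{eq-dichotomy}, each $S$ is dependent either at every $\delta\in\Delta$ or at only finitely many.

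There are finitely many subsets $S$. So we can choose $\delta_1\in\Delta$ such that every subset dependent at $\delta_1$ is dependent at all $\delta\in\Delta$. By \eqref{eq-sum}, the point $y$ belongs to a set $S$ that is minimal among those dependent at $\delta_1$. This $S$ is dependent at $\delta_0$. It remains to show that each $y'\in S\setminus\{y\}$ has the same type as $y$.

\emph{Step 2: a differential equation.} Choose $|S|-1$ rows of $\Phi$ such that the submatrix with these rows and with columns in $S$ has rank $|S|-1$ at $(\delta_1,X_1)$. Let $(f_{y''})_{y''\in S}$ be the vector of its signed maximal minors. It spans the kernel of the submatrix wherever it is nonzero. By the minimality of $S$, none of its entries vanishes at $(\delta_1,X_1)$.

Let $\delta\in\Delta$, and let $(t_{y''})$ be a nonzero relation supported on $S$ at $\delta$. By \eqref{eq-kernel}, for each $X$ the vector $(f_{y''}(\delta,X))$ is a multiple, possibly zero, of $(t_{y''}u_{y''}(X))$. So at $\delta$, either $f_yf_{y'}$ vanishes identically in $X$, or $f_y/f_{y'}$ is a constant multiple of $u_y/u_{y'}$. In both cases
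\begin{equation}\label{eq-ODE}
f_{y'}\frac{\partial f_y}{\partial X}-f_y\frac{\partial f_{y'}}{\partial X}
=f_yf_{y'}\Bigl(\frac{i}{X-\xi_y}-\frac{i}{X-\xi_{y'}}+\frac{i'}{X-\eta_y}-\frac{i'}{X-\eta_{y'}}\Bigr).
\end{equation}
This holds on $\Delta\times\mathbb{X}$, and hence on $Z\times\mathbb{X}$.

\emph{Step 3: non-integral exponents.} An irreducible affinoid over $\Cl$ is not a countable union of proper Zariski closed subsets, by Noether normalization and Baire's theorem. So there is a point $\delta_*\in Z(\Cl)$ at which $(f_yf_{y'})(\delta_*,X_1)\neq0$ and none of $i$, $i'$, $i+i'$ is an integer.

At $\delta_*$, the quotient $f=f_y/f_{y'}$ is a nonzero meromorphic function on $\mathbb{X}$. By \eqref{eq-ODE} its logarithmic derivative has no pole on $\mathbb{X}$, so $f$ is a unit. Every unit on $\mathbb{X}$ has the form
\[
c\,(1+\psi)\prod_t(X-a_t)^{n_t},
\]
where there is one $a_t$ in each hole, $n_t\in\Z$ and $\|\psi\|<1$ \cite[\S2.2]{FvdP}. The function $\log(1+\psi)$ is analytic on $\mathbb{X}$. So the residue of $df/f$ at each hole is an integer.

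By \eqref{eq-ODE}, the residue at a hole $\mathfrak{h}$ is $\varepsilon i+\varepsilon'i'$, where
\[
\varepsilon=1_{\mathfrak{h}}(\xi_y)-1_{\mathfrak{h}}(\xi_{y'}),\qquad\varepsilon'=1_{\mathfrak{h}}(\eta_y)-1_{\mathfrak{h}}(\eta_{y'}).
\]
Both numbers lie in $\{0,\pm1\}$. By the choice of $\delta_*$, the residue can be an integer only if $\varepsilon+\varepsilon'=0$. This holds for every hole, so $y$ and $y'$ have the same type.
\end{proof}

The next lemma is the only place in the proof where $(\ast)$ is used.

\begin{Lem}\label{Lem-types}
There is a constant $c>0$ such that, for every $n$, the points of $\Sigma'_n$ have at least $c\,d_n$ different types.
\end{Lem}

\begin{proof}
Fix $x\in\Sigma'$. Let $\mathcal{A}\subseteq M_2(\Ql)$ be the algebra of matrices preserving both $\Lambda_x$ and $\Lambda'_x$. It is commutative and reduced, and it is normalized by the local Galois group acting on $H^1(E_x,\Ql)$. If $\mathcal{A}\neq\Ql$, then $\mathcal{A}$ is a quadratic \'etale algebra. An open subgroup of the local Galois group then centralizes $\mathcal{A}$, and so acts through the abelian group $\mathcal{A}^\times$. This contradicts $(\ast)$. Hence $\mathcal{A}=\Ql$.

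Take off-diagonal entries in a basis adapted to $\Lambda_x\oplus\Lambda'_x$. We obtain an injective $\Ql$-linear map
\[
M_2(\Ql)/\Ql\longrightarrow\Cl^2 .
\]
Its source has finite dimension, so it is bounded below.

Suppose that two points above $x$, corresponding to $g,g'\in G$ in \eqref{eq-lines}, have the same ordered pair of holes. The standard metric on $\mathbb{P}^1(\Cl)$ is invariant under $\GL_2(\cO_{\Cl})$. So $\gamma=g^{-1}g'$ moves each of $\Lambda_x,\Lambda'_x$ by less than $\ell^{-n}$, and its off-diagonal entries have absolute value $O(\ell^{-n})$. Therefore $\gamma$ is within $O(\ell^{-n})$ of a scalar. Since $\det\gamma=1$ and $\gamma\equiv1$ modulo $\ell^2$, it is within $O(\ell^{-n})$ of the identity.

Such elements fill a bounded number of cosets of $G_n$. So each type is shared by a bounded number of the $d_n$ points above $x$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Thm-main}]
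Let $k$ and $P$ be those attached to $\delta_0$. By Proposition~\ref{Prop-separation}, each type gives a nontrivial linear combination of the forms $\lambda_y$ of that type which vanishes on the image of $P(\Fr)$. The $\lambda_y$ are linearly independent, so these combinations are linearly independent as well. By Lemma~\ref{Lem-types},
\[
\dim\coker\bigl(P(\Fr)\text{ on }H_{k,n}\otimes\Cl\bigr)\geq c\,d_n\qquad\text{for all }n .
\]
As $k$ and $P$ do not depend on $n$, this contradicts Lemma~\ref{Lem-Brumer}.
\end{proof}

\section{The Tate conjecture for fibre powers}\label{sec-Tate}

\subsection{The condition \texorpdfstring{$(\ast)$}{(*)}}

\begin{Lem}\label{Lem-density}
Let $A$ be an elliptic curve over a number field, without complex multiplication.
\begin{enumerate}
\item If $A$ is potentially ordinary or potentially multiplicative at a place above $\ell$, then the image of the decomposition group in $\GL(H^1(A,\Ql))$ has no abelian open subgroup.
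\item For a density one set of primes $\ell$, the curve $A$ has good ordinary reduction at every place above $\ell$.
\end{enumerate}
\end{Lem}

\begin{proof}
In both cases of (1), the Lie algebra of the image is non-abelian by \cite[Chapter~IV, A.1 and A.2.4]{Serre}.

Part (2) is a variant of Serre's theorem on supersingular primes. We may assume that the field of definition $K'$ is Galois over $\Q$. Let $\mathcal{G}$ be the image of $G_{\Q}$ acting on $\bigoplus_\tau H^1(A^\tau,\Q_2)$, where $\tau$ runs over $\operatorname{Gal}(K'/\Q)$. Put $M=24[K':\Q]$. If $\ell$ is large and lies below a supersingular place, then $\Frob_\ell^M$ is a scalar on one of the summands.

Let $\mathcal{X}_\tau$ be the closed analytic set of those $g\in\mathcal{G}$ for which $g^M$ is a scalar on the summand $\tau$. By the Chebotarev theorem, it suffices to show that each $\mathcal{X}_\tau$ has measure zero. For an analytic set, this follows if the interior is empty.

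The Lie algebra of $\mathcal{G}$ is reductive and maps onto $\mathfrak{gl}_2$ on each summand \cite[Chapter~IV, 2.2]{Serre}. So exactly one of its simple ideals, $\mathfrak{s}\cong\mathfrak{sl}_2$, acts nontrivially on the summand $\tau$. Let $g\in\mathcal{X}_\tau$, and let $r\geq1$ be minimal with $\operatorname{Ad}(g^r)\mathfrak{s}=\mathfrak{s}$. Every automorphism of $\mathfrak{sl}_2$ fixes a nonzero vector, so $\operatorname{Ad}(g^r)$ fixes some $\mathfrak{x}_0\neq0$ in $\mathfrak{s}$.

The element $\mathfrak{x}=\sum_{t=0}^{r-1}\operatorname{Ad}(g^t)\mathfrak{x}_0$ commutes with $g$ and acts as $\mathfrak{x}_0$ on the summand $\tau$. For small $u\neq0$, the element $(g\exp u\mathfrak{x})^M=g^M\exp(Mu\mathfrak{x})$ is not a scalar there. So $g$ is not an interior point.
\end{proof}

\subsection{Proof of Corollaries~\ref{Cor-Tate} and~\ref{Cor-powers}}

\begin{proof}[Proof of Corollary~\ref{Cor-Tate}]
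We make the reductions of Section~\ref{sec-reduction}. By purity, we need only consider $r=(m+k+1)/2$. Let $W\subseteq H_k$ be the subspace such that $W(r)$ consists of all vectors of $H_k(r)$ with open stabilizer. It is a $G_K$-subrepresentation, and all its Hodge--Tate weights equal $r$.

For large $k$ we have $m+1\leq r\leq k$. So Lemma~\ref{Lem-support} bounds $\dim W$ independently of $k$. Both $r$ and $k-r$ tend to infinity with $k$. By Theorem~\ref{Thm-main}, $W=0$ for large $k$. The last assertion follows from Lemma~\ref{Lem-density}, applied to the finitely many critical curves.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor-powers}]
Take $N=\Ql$, and let $k_0$ be as in Corollary~\ref{Cor-Tate}. The relative Chow motive of $E^k$ over $U$ is a direct sum of Tate twists of motives $M_t$ with $t\leq k$, where $M_t$ is a direct summand of the motive of $E^t$ and has realization $\Sym^tV$ \cite{Ancona}. Since $U$ is affine, correspondences over $U$ decompose the cohomology of $E^k$ into Tate twists of the groups $H^0(U_{\Kb},\Sym^tV)$ and $H^1(U_{\Kb},\Sym^tV)$.

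The first group vanishes for $t>0$. A Tate class in the second has weight $t+1$. The quotient $H^1(U_{\Kb},\Sym^tV)/H_t$ has weights at least $t+2$ \cite[1.8.1]{Deligne}, so such a class lies in $H_t$. It is therefore zero if $t\geq k_0$. The remaining summands come from $E^0,\dots,E^{k_0}$.
\end{proof}

\subsection{The surfaces of van Geemen and Top}\label{sec-vGT}

Following \cite{GT} and \cite[\S4.1]{DW}, consider the elliptic surface
\[
y^2=x(x^2+2\beta x+1),\qquad\beta=a+\frac{a+1}{t^2},
\]
over the $t$-line. The surface $\cS_a$ is its pullback along the map of degree four given by $t=(u^2-4)/(4u)$ and $u=(z^2-1)/z$. This map is branched only at $t=\pm\sqrt{-1}$.

\begin{proof}[Proof of Theorem~\ref{Thm-vGT}]
Over the $\beta$-line the family is smooth away from $\beta=\pm1,\infty$, and
\[
j=\frac{64(4\beta^2-3)^3}{\beta^2-1},\qquad j-1728=\frac{64\beta^2(8\beta^2-9)^2}{\beta^2-1}.
\]
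So $j=\infty$ at all three singular fibres. The map $j$ has degree $6$. Its ramification index is $3$ at each point above $0$, is $2$ at each point above $1728$, and is $4$ at $\beta=\infty$. By the Riemann--Hurwitz formula there is no other ramification. Hence $\mathbb{P}^1_\beta\setminus\{\pm1,\infty\}$ is \'etale over the moduli stack of elliptic curves, and the Kodaira--Spencer map has no zero on it.

The map $t\mapsto\beta$ is ramified only at $t=0$, where $\beta=\infty$, and at $t=\infty$, where $\beta=a$. The map $z\mapsto t$ is branched only at points where $\beta=-1$. So the critical points of $\cS_a$ are the four points above $t=\infty$, and the only critical curve is $A_a$. A base change branched only under the singular fibres creates no new critical curve.

By Lemma~\ref{Lem-density}(1), condition $(\ast)$ holds at the given place. The theorem now follows from Theorem~\ref{Thm-main} and Corollaries~\ref{Cor-Tate} and~\ref{Cor-powers}.
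\end{proof}

\end{document}
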